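\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\sc A sharp Osgood criterion for the stochastic viscous wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how regular the noise coefficient must be for the stochastic viscous wave equation to be well posed. This equation models an elastic membrane coupled to Stokes flow and forced by multiplicative spacetime white noise. Kuan and \v{C}ani\'c obtained a unique mild solution in dimensions $n=1,2$ for Lipschitz coefficients. We prove that, for every viscosity and every concave modulus of continuity $\omega$, mild solutions exist for all coefficients with modulus $\omega$ if and only if $\int_0^1r^{n-1}\omega(r)^{-n}dr=\infty$. The same condition characterizes pathwise uniqueness. When the integral converges, we construct a compactly supported coefficient, depending only on the displacement, and smooth compactly supported data for which no mild solution exists on any time interval. In particular, no H\"older exponent below one is sufficient, in contrast with the stochastic heat equation.
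\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{model}
u_{tt}+2\mu\sqrt{-\Delta}\,u_t-\Delta u=f(u)W(dt,dx)\ \text{ in }\R^n,\qquad u(0)=g,\quad u_t(0)=h,
\end{equation}
where $n\in\{1,2\}$, $\mu>0$, and $W$ is spacetime white noise. For $n=2$, $u$ is the displacement of a membrane resting on a half space of Stokes fluid with viscosity $\mu$. The nonlocal term is the force exerted by the fluid \cite{KCdet,KC}.

Kuan and \v{C}ani\'c \cite[Theorems 3.1 and 4.1]{KC}, working with $\mu=1/2$ and $g,h\in H^2$, proved that \eqref{model} has a unique mild solution when $f$ is Lipschitz, and that it is H\"older continuous of every order below $1/n$. Their mild solutions are adapted to the filtration generated by $W$, so the noise determines the motion of the membrane.

We find the exact replacement for the Lipschitz hypothesis. It is the Osgood condition
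\begin{equation}\label{osgood}
\int_0^1\frac{r^{n-1}}{\omega(r)^n}\,dr=\infty
\end{equation}
on a modulus of continuity $\omega$ of $f$. Our results, collected in Theorem~\ref{main}, are the following.
\begin{enumerate}
\item Under \eqref{osgood}, existence, uniqueness and H\"older regularity hold for all $\mu>0$ and all bounded continuous data.
\item If \eqref{osgood} fails, there are $f$ with modulus $\omega$ and $h\in C_c^\infty$ such that \eqref{model} with $g=0$ has no mild solution. On a larger probability space it has two different solutions driven by the same noise.
\end{enumerate}
For example, the modulus $r(\log 1/r)^\gamma$ guarantees well-posedness exactly when $\gamma\le1/n$. A coefficient can therefore be H\"older continuous of every order below one and admit no mild solution.

This contrasts with the one-dimensional stochastic heat equation. There, pathwise uniqueness holds for H\"older exponents above $3/4$ by Mytnik and Perkins \cite{MP}, holds at $3/4$ by Li, Xiong and Yang \cite{LXY}, and fails below $3/4$ by Mueller, Mytnik and Perkins \cite{MMP}. For the one-dimensional wave equation, Han \cite{Han} proved uniqueness in law for nondegenerate coefficients with exponent above $3/4$. Locally Lipschitz coefficients with superlinear growth are treated in \cite{MS,HT}. Later work on the viscous wave equation, such as \cite{KOC,LO}, concerns nonlinear restoring forces with random data or additive noise. We know of no earlier result for \eqref{model} with non-Lipschitz $f$, and no earlier necessary and sufficient condition of this kind for a wave equation driven by spacetime white noise.

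The closest precedents are finite dimensional. For $n=2$, \eqref{osgood} is the integral condition of Watanabe and Yamada \cite{WY} for systems of stochastic differential equations. Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} proved nonuniqueness for $\ddot X=|X|^\gamma\dot B$, $0<\gamma<1$, with zero data. Equations without strong solutions go back to Tsirelson \cite{Ts} and Barlow \cite{Ba}, from whom we take the idea of a coefficient that is sensitive at infinitely many scales. Our sufficiency proof is a short application of Bihari's argument \cite{Bi}, and the main work is necessity. It uses a Gaussian barrier for martingales, in the spirit of \cite{GPZ,AZ}, and the Lipschitz percolation argument of \cite{DDGHS}. Both are proved here in the form needed.

Section~\ref{prelim} collects kernel and martingale estimates. Section~\ref{well} states the main theorem and proves sufficiency. Section~\ref{counter} proves necessity, with two technical lemmas deferred to the Appendix.

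\section{Preliminaries}\label{prelim}

\subsection{The viscous wave equation}

Let $\zeta_\pm=\mu\pm\sqrt{\mu^2-1}$ and $\zeta(r)=(1-r)\zeta_-+r\zeta_+$, so that $\operatorname{Re}\zeta(r)>0$ on $[0,1]$. The solution of \eqref{model} with $f=0$ is $u_0(t)=J_t*g+K_t*h$, where
\[
\widehat K_t(\xi)=t\int_0^1e^{-\zeta(r)t|\xi|}dr,\qquad
\widehat J_t(\xi)=e^{-\zeta_-t|\xi|}+\zeta_-|\xi|\widehat K_t(\xi).
\]
For $\operatorname{Re}z>0$, the inverse Fourier transform of $e^{-z|\xi|}$ is the Poisson kernel $P_z(x)=c_nz(z^2+|x|^2)^{-(n+1)/2}$.

\begin{lemma}\label{kernel}
We have $K_t(x)=t^{1-n}K_1(x/t)>0$ and $\int K_t=t$. For every multi-index $\kappa$,
\begin{equation}\label{Kbound}
|\partial_{t,x}^\kappa K_t(x)|\le C_\kappa t^{2-|\kappa|}(t+|x|)^{-n-1}.
\end{equation}
If $g,h$ are bounded and continuous, so is $u_0$ on each $[0,T]\times\R^n$.
\end{lemma}

\begin{proof}
We have $K_t=t\int_0^1P_{\zeta(r)t}\,dr=t^2\Phi(t,\cdot)$. The function $\Phi$ is homogeneous of degree $-n-1$. It is smooth on $\{t\ge0\}\setminus\{(0,0)\}$, because there $\zeta(r)^2t^2+|x|^2\notin(-\infty,0]$. This gives the scaling and \eqref{Kbound}. Also $\int K_t=\widehat K_t(0)=t$.

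Positivity is immediate for $\mu\ge1$, when $\zeta(r)>0$. For $\mu<1$, as in \cite[Proposition 2.1]{KC}, $K_t$ is a positive multiple of the convolution of $P_{\mu t}$ with the wave kernel at time $t\sqrt{1-\mu^2}$, which is nonnegative.

Finally, $J_1=P_{\zeta_-}-\zeta_-\int_0^1\partial_zP_z|_{z=\zeta(r)}\,dr$ is integrable, and
\begin{equation}\label{u0}
u_0(t,x)=\int J_1(y)g(x-ty)\,dy+t\int K_1(y)h(x-ty)\,dy.
\end{equation}
The last assertion follows by dominated convergence.
\end{proof}

In particular, $K_t\le CtP_t$, and $K_t(x)\ge c_At^{1-n}$ when $|x|\le At$.

\subsection{White noise and stochastic integration}

We use Walsh's integral \cite{Walsh}, write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and set
\[
\K\sigma(t,x)=\int_0^t\int_{\R^n}K_{t-s}(x-y)\sigma(s,y)\,W(dy,ds).
\]

\begin{lemma}\label{conv}
Let $p\ge2$, and let $\sigma$ be predictable with $\|\sigma(s,y)\|_p\le A$ on $[0,T]\times\R^n$. Then
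\begin{equation}\label{BDG}
\|\K\sigma(t,x)\|_p^2\le C_p\int_0^t\!\int K_{t-s}^2(x-y)\|\sigma(s,y)\|_p^2\,dy\,ds
\le C_p\int_0^t(t-s)^{2-n}\sup_y\|\sigma(s,y)\|_p^2\,ds.
\end{equation}
If $\alpha<1/n$ or $\alpha=1/2$, then for $z,z'\in[0,T]\times\R^n$ with $|z-z'|\le1$,
\begin{equation}\label{incr}
\|\K\sigma(z)-\K\sigma(z')\|_p\le C_{p,\alpha,T}\,A\,|z-z'|^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{kernel} gives $\|K_t\|_{L^2}^2=Ct^{2-n}$ and $\|\nabla_{t,x}K_t\|_{L^2}^2\le Ct^{-n}$. The Burkholder--Davis--Gundy and Minkowski inequalities give \eqref{BDG}. For \eqref{incr}, put $r=|z-z'|$. In the squared $L^2$ distance between the two kernels, time lags below $2r$ contribute at most $Cr^{3-n}$. The remaining lags contribute at most $Cr^2\int_r^{T+1}t^{-n}dt$.
\end{proof}

The next lemma limits how well an adapted integrand can steer a martingale towards zero.

\begin{lemma}\label{small}
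Let $X$ be a continuous $\R^N$-valued $(\F_s)$-martingale on $[T_0,T_1]$ with $d\langle X\rangle_s=\Gamma_s\,ds$. Assume $\Gamma_s\le\Lambda(s)\,\mathrm{Id}$, where $\Lambda$ is deterministic and integrable. Fix $\rho_1,\lambda>0$ and put $\rho(s)=\rho_1+2\int_s^{T_1}\Lambda$. Then
\[
\P\left(|X_{T_1}|^2\le N\rho_1,\quad \frac{|X_{T_0}|^2}{\rho(T_0)}+\int_{T_0}^{T_1}\frac{\operatorname{tr}\Gamma_s}{\rho(s)}\,ds\ge N\lambda\ \Big|\ \F_{T_0}\right)\le e^{N(1-\lambda)}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $Z_s=\exp\big(-|X_s|^2/\rho(s)+\int_{T_0}^s\operatorname{tr}\Gamma/\rho\big)$ has drift
\[
2Z_s\rho(s)^{-2}\big(X_s\cdot\Gamma_sX_s-\Lambda(s)|X_s|^2\big)\le0.
\]
So $Z$ is a positive supermartingale. Apply Markov's inequality to $Z_{T_1}/Z_{T_0}$.
\end{proof}

\section{Well-posedness under the Osgood condition}\label{well}

\subsection{Mild solutions and the main theorem}

\begin{definition}
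Let $W$ be a white noise with respect to some filtration. A \emph{solution} of \eqref{model} on $[0,T]$ is a jointly measurable adapted field $u$ with $\sup_{t\le T,x}\|u(t,x)\|_2<\infty$ such that $u(t,x)=u_0(t,x)+\K f(u)(t,x)$ almost surely for each $(t,x)$. It is a \emph{mild solution} if it is adapted to the completed filtration $(\F_t)$ generated by $W$. \emph{Pathwise uniqueness} means that any two solutions with the same filtration, noise and data are modifications of each other.
\end{definition}

For bounded $f$ the moment condition is automatic, so our mild solutions are then exactly those of \cite[Definition 3.1]{KC}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$. We say that $f$ has modulus $\omega$ if $|f(z)-f(z')|\le\omega(|z-z'|)$ for all $z,z'$. Since $\omega(r)/r$ is nonincreasing, such an $f$ grows at most linearly.

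\begin{theorem}[{\bf Sharp criterion}]\label{main}
Let $n\in\{1,2\}$, $\mu>0$, $T>0$, and let $\omega$ be a modulus. The following are equivalent.
\begin{enumerate}
\item[(a)] The Osgood condition \eqref{osgood} holds.
\item[(b)] For every $f$ with modulus $\omega$ and all bounded continuous $g,h$, problem \eqref{model} has a mild solution on $[0,T]$.
\item[(c)] For all such $f,g,h$, pathwise uniqueness holds on $[0,T]$.
\end{enumerate}
The equivalence remains true if the data in (b) and (c) are restricted to $H^2$ or to $C_c^\infty$.
\end{theorem}

This follows from Theorems~\ref{exist} and~\ref{nonexist} below.

{\bf A heuristic for the criterion.} A difference of size $r$ between two solutions changes the noise coefficient by at most $\omega(r)$. In time $\tau$ this produces a new difference of size at most $\omega(r)\tau^{(3-n)/2}=\omega(r)\tau^{1/n}$. Doubling the difference thus takes time at least of order $(r/\omega(r))^n$. Condition \eqref{osgood} says that these times have infinite sum over $r=2^{-k}$.

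\subsection{Existence, uniqueness and H\"older continuity}

\begin{theorem}\label{exist}
Assume \eqref{osgood}. Let $f$ have modulus $\omega$, and let $g,h$ be bounded and continuous. Then \eqref{model} has a global mild solution $u$, and pathwise uniqueness holds. All moments of $u$ are bounded on each $[0,T]\times\R^n$, and $u-u_0$ has a modification that is locally $\alpha$-H\"older continuous for every $\alpha<1/n$.
\end{theorem}

\begin{proof}
{\bf Stability.} Let $u,u'$ be solutions with the same noise and data and with coefficients $f_1,f_2$. Assume that $f_1$ has modulus $\omega$ and $\sup|f_1-f_2|\le\epsilon$, where $\epsilon>0$. Put $d(t)=\sup_{s\le t,x}\|u(s,x)-u'(s,x)\|_2$. The inequality $\omega(s)\le\omega(r)(1+s/r)$ gives $\|\omega(|Y|)\|_2\le2\omega(\|Y\|_2)$ for any random variable $Y$. Hence, by \eqref{BDG},
\[
d(t)^2\le Z(t)^2:=C_T\epsilon^2+C\int_0^t(t-s)^{2-n}\omega(d(s))^2\,ds.
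\]
If $n=2$, then $\frac{d}{dt}Z^2\le C\omega(Z)^2$. If $n=1$, then $\frac{d^2}{dt^2}Z^2\le C\omega(Z)^2$. In that case we multiply by $\frac d{dt}Z^2\ge0$, which vanishes at $t=0$, and integrate to get $(\frac d{dt}Z^2)^2\le C\omega(Z)^2Z^2$. In both cases $Z^{n-1}\dot Z\le C\omega(Z)^n$, so
\[
\int_{\epsilon\sqrt{C_T}}^{Z(T)}\frac{r^{n-1}}{\omega(r)^n}\,dr\le CT.
\]
By \eqref{osgood}, $d(T)$ is bounded by a quantity that tends to zero with $\epsilon$. Taking $f_1=f_2$ proves uniqueness.

{\bf Existence.} Let $f_j$ be the mollification of $f$ at scale $1/j$. It is Lipschitz, has modulus $\omega$, and satisfies $\sup|f_j-f|\le\omega(1/j)$. By \eqref{BDG}, the map $u\mapsto u_0+\K f_j(u)$ is a contraction in the norm $\sup_{t\le T,x}e^{-\lambda t}\|u(t,x)\|_p$ for large $\lambda$. This is the Picard iteration of \cite{KC}, and it yields mild solutions $u_j$.

The $f_j$ satisfy a common linear growth bound, so Gronwall's inequality bounds every moment of $u_j$ uniformly in $j$. By stability, $u_j$ is Cauchy in $L^2(\Omega)$, uniformly on $[0,T]\times\R^n$. Its limit $u$ is adapted and $L^2$-continuous, hence has a predictable modification. It solves the equation because $f_j(u_j)\to f(u)$ uniformly in $L^2(\Omega)$. Fatou's lemma gives the moment bounds. H\"older continuity follows from \eqref{incr} and Kolmogorov's criterion.
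\end{proof}

\section{Failure of well-posedness beyond the Osgood condition}\label{counter}

\begin{theorem}[{\bf Nonexistence and nonuniqueness}]\label{nonexist}
Suppose that \eqref{osgood} fails. There are a compactly supported $f$ with modulus $\omega$ and a function $h\in C_c^\infty(\R^n)$ such that, for $g=0$ and every $T>0$, problem \eqref{model} has no mild solution on $[0,T]$, and pathwise uniqueness fails on $[0,T]$.
\end{theorem}

A functional of the noise changes little if we reverse the sign of the noise on a very short initial interval. We construct $f$ so that any solution would remember such a reversal up to a fixed positive time.

The deterministic motion $u_0$ acts as a clock. It carries $u$ along the graph of $f$, so we can prescribe when the noise acts and how small a difference it detects. Time is divided into layers. In each layer, a series of short pulses of noise doubles the size of the difference with high probability. There are infinitely many layers and the failure probability does not tend to zero, so we use percolation between neighboring regions of space to pass through all of them.

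\subsection{Construction of the coefficient}

{\bf Time scales.} Put $a_k=2^{-k}$. The sequence $(a_k/\omega(a_k))^n$ is nonincreasing, and it is summable because \eqref{osgood} fails. Define its weighted averages
\[
\tau_k=\frac2{k(k+1)}\sum_{l=1}^kl\Big(\frac{a_l}{\omega(a_l)}\Big)^n.
\]
Then $\tau_k$ is nonincreasing, $k(k+1)\tau_k$ is increasing, and $\sum_k\tau_k=2\sum_l(a_l/\omega(a_l))^n<\infty$. Consequently
\begin{equation}\label{tau}
\tau_k\ge\Big(\frac{a_k}{\omega(a_k)}\Big)^n,\qquad (1+d/k)^{-2}\tau_k\le\tau_{k+d}\le\tau_k,\qquad ck^{-2}\le\tau_k\le Ck^{-1}.
\end{equation}
Let $t_k=\sum_{l\ge k}\tau_l$. We call $(t_{k+1},t_k]$ \emph{layer} $k$. Thus larger $k$ means earlier time.

The construction uses integers $m\ge1$ and $D\ge8$, which Lemma~\ref{closed} will fix in terms of $n$ and $\mu$ alone. For $1\le i\le m+1$ put $\delta_i=D^{i-m-2}$ and $\ell_{k,i}=\delta_i\tau_k$. For $1\le i\le m$ define the \emph{pulses} and their disjoint enlargements
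\[
I_{k,i}=t_{k+1}+[2\ell_{k,i},3\ell_{k,i}],\qquad I^*_{k,i}=t_{k+1}+[\ell_{k,i},4\ell_{k,i}].
\]
They all lie in the first half of layer $k$. Their amplitudes are given by
\begin{equation}\label{amp}
S_k=2\delta_1^{-1/2}a_k,\qquad b_{k,i}=S_k\delta_i^{-1/2}\tau_k^{-1/n},\qquad\text{so that}\quad b_{k,i}^2\ell_{k,i}=S_k^2\tau_k^{n-2}.
\end{equation}
By \eqref{tau}, the largest amplitude $b_k:=b_{k,1}$ is nonincreasing for $k\ge2$, and
\begin{equation}\label{bk}
b_k\le2\delta_1^{-1}\omega(a_k),\qquad b_k\le Ck^2a_k.
\end{equation}

{\bf The clock.} Take $g=0$, and $h(x)=\exp(-|x|^2/(1-|x|^2))$ for $|x|<1$, with $h=0$ elsewhere. Put $\theta(t)=u_0(t,0)$. By \eqref{u0}, as $t\to0$ the radial function $u_0(t,\cdot)/t$ converges to $h$ uniformly together with its first two derivatives, and $\partial_tu_0\to h$ locally uniformly. The only maximum point of $h$ is the origin, and it is nondegenerate. Hence there are $t_*,r_*\in(0,1)$ such that, for $t\le t_*$,
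\begin{equation}\label{clock}
\theta(t)-C|y|^2\le u_0(t,y)\le\theta(t)\ \ (y\in\R^n),\qquad \tfrac12\le\partial_tu_0(t,y)\le2\ \ (|y|\le r_*).
\end{equation}

{\bf The coefficient.} Fix $k_1\ge6$ with $t_{k_1}\le t_*$. For $k\ge k_1$ choose a prime $q_k\in[2^{k/2},2^{k/2+1}]$, and let $\chi_k$ be the Legendre symbol modulo $q_k$. Define the $q_k$-periodic function
\[
\psi_k(r)=\chi_k(l)\sin\pi(r-l)\qquad\text{for }r\in[l,l+1],\ l\in\Z.
\]
Set
\[
f(z)=b_{k,i}\,\psi_k(z/a_k)\quad\text{if }z\in[la_k,(l+1)a_k]\subset\theta(I_{k,i})\text{ for some }k\ge k_1,\ i\le m,\ l\in\Z,
\]
and $f(z)=0$ otherwise.

Thus $f$ is a sum of nonoverlapping bumps. By \eqref{bk} and concavity, a bump of width $a_k$ changes over a distance $r$ by at most $b_k\min(\pi r/a_k,1)\le2\pi\delta_1^{-1}\omega(r)$. At most two bumps contribute to $f(z)-f(z')$, so $f$ has modulus $4\pi\delta_1^{-1}\omega$. Since $\delta_1$ depends only on $n$ and $\mu$, starting from $\delta_1\omega/(4\pi)$ instead of $\omega$ gives the required modulus. It therefore suffices to prove the conclusions of Theorem~\ref{nonexist} for the $f$ just defined.

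\subsection{Reversing the noise near time zero}

Suppose, for a contradiction, that $u$ is a mild solution on $[0,T]$. We work in layers $k\ge k_0$, where $k_0\ge k_1$ and $t_{k_0}\le T$, and we will enlarge $k_0$ finitely many times. Let $M>k_0$. \emph{Neither $k_0$ nor any constant below depends on $M$.}

Put $\varepsilon(s)=-1$ for $s\le t_M$ and $\varepsilon(s)=1$ for $s>t_M$. The white noise $\varepsilon W$ generates the same filtration as $W$. Substituting $\varepsilon W$ for $W$ defines an isometry $\Theta_M$ on square integrable functionals of $W$. Moreover $\Theta_MY\to Y$ in $L^2$ as $M\to\infty$. Indeed, this holds for bounded continuous functions of finitely many Wiener integrals, and those are dense.

Let $u'=\Theta_Mu$. It has the same law as $u$, and approximation by simple integrands shows that $u'=u_0+\K(\varepsilon f(u'))$. We use continuous modifications throughout, and write
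\[
v=u-u_0,\qquad v'=u'-u_0,\qquad \sigma=f(u)-\varepsilon f(u'),\qquad w=u-u'=\K\sigma.
\]
Then
\begin{equation}\label{tozero}
\|w(t_{k_0},0)\|_2\to0\qquad\text{as }M\to\infty.
\end{equation}
We will contradict \eqref{tozero}.

\begin{lemma}\label{apriori}
For $p\ge2$, $k\ge k_0$, $t,t'\le t_k$ and $x\in\R^n$,
\[
\|v(t,x)\|_p+\|f(u(t,x))\|_p\le C_pb_k,\qquad \|v(t,x)-v(t',x)\|_2\le Cb_k|t-t'|^{1/2}.
\]
The same bounds hold for $u',v'$.
\end{lemma}

\begin{proof}
Let $s\le t_k$, and suppose that $u(s,y)\in\theta(I_{l,i})$ with $k_1\le l<k$. Since $u_0(s,y)\le\theta(t_{l+1})$, we get $v(s,y)\ge\ell_{l,1}\ge cb_l$ from \eqref{clock}, \eqref{tau} and \eqref{bk}. In all other cases $|f(u(s,y))|\le b_k$. So $|f(u)|\le b_k+C|v|$ up to time $t_k$. Now apply \eqref{BDG}, Gronwall's inequality and \eqref{incr}.
\end{proof}

We next discard the part of $\sigma$ on which the clock is inaccurate. For $s$ in layer $k$, put $\tilde\sigma(s,y)=\sigma(s,y)$ if
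\begin{equation}\label{accurate}
|y|\le k^{1/4}\tau_k\qquad\text{and}\qquad |v(s,y)|,\,|v'(s,y)|\le2^{-k/2},
\end{equation}
and $\tilde\sigma(s,y)=0$ otherwise. Let $\tilde w=\K\tilde\sigma$. Under \eqref{accurate}, relations \eqref{clock} and \eqref{tau} give
\begin{equation}\label{offset}
|u(s,y)-\theta(s)|+|u'(s,y)-\theta(s)|\le Ck^{1/2}\tau_k^2+2^{1-k/2}=o(\tau_k).
\end{equation}
So $u(s,y)$ or $u'(s,y)$ can lie in $\theta(I_{l,i})$ only if $s$ is within $o(\tau_k)$ of $I_{l,i}$. For large $k$ this forces $l=k$ and $s\in I^*_{k,i}$. After enlarging $k_0$ we therefore have the deterministic bound
\begin{equation}\label{envelope}
|\tilde\sigma(s,y)|\le\beta(s):=2\sum_{k,i}b_{k,i}1_{I^*_{k,i}}(s).
\end{equation}

\subsection{Propagation through the layers}

Let $L_k=\lceil\log k\rceil$. The \emph{blocks} of layer $k$ are the cubes
\[
B_{k,j}=\tau_k\big([j,j+1)\times[0,1)^{n-1}\big),\qquad 1\le j\le L_k.
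\]
For $1\le i\le m+1$, an \emph{$i$-cube} of layer $k$ is a half-open cube of the grid $\ell_{k,i}\Z^n$ contained in one of these blocks. Each $(i+1)$-cube consists of $D^n$ $i$-cubes. For a union $E$ of cubes and $i\le m$, put
\[
\mathcal A_{k,i}(E)=b_{k,i}^{-2}\fint_{I_{k,i}\times E}\tilde\sigma^2,
\]
where $\fint$ denotes the average. A cube $Q$ is \emph{$i$-active} if $\mathcal A_{k,i}(Q)\ge1/50$. A block $B$ is \emph{active} if $\mathcal A_{k,i}(B)\ge1/100$ for all $i\le m$.

The first lemma says that $f$ detects differences larger than $2a_k$.

\begin{lemma}\label{average}
If $k_0$ is large, there is an event $\Omega_0$ with $\P(\Omega_0)\ge3/4$ on which the following holds for all $k\ge k_0$, all $i\le m$, and all $(i+1)$-cubes $Q$ of layer $k$. If $k\ge M$, or if $|\tilde w|>2a_k$ on at least a quarter of $I_{k,i}\times Q$, then $Q$ is $i$-active.
\end{lemma}

The proof is in the Appendix. For $s$ in the closure of layer $k$, let
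\[
\bar w_k(s,x)=\int_0^{t_{k+1}}\int K_{s-r}(x-y)\tilde\sigma(r,y)\,W(dy,dr)
\]
be the contribution of the earlier layers to $\tilde w(s,x)$. By \eqref{envelope}, only lags $s-r\ge\tau_{k+1}/2$ occur. Thus \eqref{Kbound} and Kolmogorov's criterion give a smooth modification of $\bar w_k$, with derivatives taken under the integral sign. Note that $\bar w_k(t_{k+1},\cdot)=\tilde w(t_{k+1},\cdot)$.

Let $R,H\ge1$ be two further constants. For $i\le m$, call an $i$-cube $Q$ of layer $k$ \emph{faulty} if all of the following hold:
\begin{enumerate}
\item[(i)] $|\bar w_k|\ge RS_k$ on $I_{k,i}\times Q$;
\item[(ii)] $Q$ is $i'$-active for every $i'<i$;
\item[(iii)] $|\tilde w|\le2a_k$ on at least half of $I_{k,i}\times Q$.
\end{enumerate}
A site $(k,j)$ with $k_0\le k<M$ and $1\le j\le L_k$ is \emph{closed} if it has at least one of the following $m+2$ defects.
\begin{enumerate}
\item[(D1)] Some block $B_{k+1,j'}$ with $|j'-j|\le1$ is active, but $|\tilde w(t_{k+1},\cdot)|\le2RS_k$ on at least half of $B_{k,j}$.
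\item[(D2)] $|\nabla_{s,x}\bar w_k|>HS_k/\tau_k$ somewhere in $[t_{k+1},t_k]\times B_{k,j}$.
\item[(D3$_i$)] $B_{k,j}$ contains an $(i+1)$-cube at least half of whose $i$-cubes are faulty ($1\le i\le m$).
\end{enumerate}
All other sites of $\Z^2$ are \emph{open}.

\begin{lemma}\label{closed}
The constants $R,m,H$ and $D\ge\max(8,2H)$ can be chosen, depending only on $n$ and $\mu$, so that for every finite $A\subset\Z^2$,
\[
\P(\text{all sites of $A$ are closed})\le100^{-|A|}.
\]
\end{lemma}

This is also proved in the Appendix.

\begin{lemma}\label{step}
On $\Omega_0$, let $(k,j)$ be open, with $k_0\le k<M$ and $1\le j\le L_k$. If some block $B_{k+1,j'}$ with $|j'-j|\le1$ is active, then $B_{k,j}$ is active.
\end{lemma}

\begin{proof}
Let $E$ be the union of the $(m+1)$-cubes of $B_{k,j}$ that contain a point where $|\tilde w(t_{k+1},\cdot)|>2RS_k$. Since (D1) is absent, $|E|\ge|B_{k,j}|/2$. The product of such a cube with $[t_{k+1},t_{k+1}+3\ell_{k,m}]$ has diameter at most $2\tau_k/D$. Since (D2) is absent and $D\ge2H$, we get $|\bar w_k|\ge RS_k$ on $I_{k,i}\times E$ for every $i\le m$.

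We show by induction on $i$ that every $(i+1)$-cube $Q\subset E$ is $i$-active. Each $i$-cube in $Q$ satisfies (i). It also satisfies (ii), because for $i'<i$ it is a union of $(i'+1)$-cubes, which are $i'$-active by induction. Since (D3$_i$) is absent, more than half of the $i$-cubes in $Q$ violate (iii). Hence $|\tilde w|>2a_k$ on at least a quarter of $I_{k,i}\times Q$, and Lemma~\ref{average} applies.

It follows that $\mathcal A_{k,i}(E)\ge1/50$, and so $\mathcal A_{k,i}(B_{k,j})\ge1/100$, for every $i\le m$.
\end{proof}

\subsection{Proof of Theorem \ref{nonexist}}

{\bf An open path.} We follow \cite{DDGHS}. Let $G\subset\Z^2$ be the set of sites reachable from the line $\{j=0\}$ by steps $(\pm1,-1)$, which are always allowed, and steps $(0,1)$, which are allowed only if they end at a closed site. Put
\[
F(k)=\min\{j\ge1:(k,j)\notin G\}.
\]
Then $(k,F(k))$ is open, since otherwise it could be reached from the site below. The diagonal steps give $F(k\pm1)\ge F(k)-1$, so $|F(k+1)-F(k)|\le1$.

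If $(k,j)\in G$ and $j\ge1$, then some self-avoiding path reaches it using $d$ diagonal steps and $j+d$ upward steps, for some $d\ge0$. There are at most $3^{j+2d}$ such paths, and each requires $j+d$ distinct closed sites. By Lemma~\ref{closed},
\[
\P((k,j)\in G)\le\sum_{d\ge0}3^{j+2d}100^{-j-d}\le2e^{-3j}.
\]
Thus $\P(F(k)>L_k)\le2k^{-3}$. For large $k_0$, with probability at least $3/4$ we have $F(k)\le L_k$ for all $k\ge k_0$.

{\bf Nonexistence.} Intersect this event with $\Omega_0$. The intersection has probability at least $1/2$. On it, $B_{M,F(M)}$ is active by Lemma~\ref{average}. Applying Lemma~\ref{step} for $k=M-1,\dots,k_0$ shows that $B_{k_0,F(k_0)}$ is active.

The function $K_{t_{k_0}-s}(y)$ has a positive lower bound for $s\in I_{k_0,1}$ and $y$ in the blocks of layer $k_0$. Since $|\sigma|\ge|\tilde\sigma|$, the It\^o isometry gives
\[
\E\,w(t_{k_0},0)^2\ge\E\int_0^{t_{k_0}}\!\int K^2_{t_{k_0}-s}(y)\,\tilde\sigma(s,y)^2\,dy\,ds\ge c>0,
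\]
with $c$ independent of $M$. This contradicts \eqref{tozero}. Hence there is no mild solution on $[0,T]$.

{\bf Nonuniqueness.} We use the argument of Gy\"ongy and Krylov \cite{GK}. Let $u_j$ be the mild solutions for the mollified coefficients $f_j$. The $f_j$ are uniformly bounded and have a common modulus. By \eqref{incr}, both $u_j$ and $f_j(u_j)$ are equicontinuous in $L^2(\Omega)$.

If $u_j(z)$ were Cauchy in $L^2(\Omega)$ for every $z\in[0,T]\times\R^n$, the limit would be a mild solution, by dominated convergence in the It\^o isometry. So there are a point $z_0$, a number $\epsilon>0$, and sequences $j_l,j_l'\to\infty$ with $\|u_{j_l}(z_0)-u_{j_l'}(z_0)\|_2\ge\epsilon$.

Identify $W$ with its Brownian sheet. By \eqref{incr}, the triples $(u_{j_l},u_{j_l'},W)$ are tight for locally uniform convergence. Let $(U,U',\bar W)$ be a subsequential limit in law. Independence of the future noise increments from the past of the triple passes to the limit. Thus $\bar W$ is a white noise for the filtration generated by $(U,U',\bar W)$.

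By equicontinuity, $\K f_j(u_j)(z)$ is approximated in $L^2$, uniformly in $j$, by finite sums
\[
\sum_\nu c_\nu f_j(u_j(s_\nu,y_\nu))\,W\big((s_\nu,s_\nu']\times E_\nu\big),
\]
with rectangles $E_\nu$ and constants $c_\nu$ independent of $j$. The same approximation holds for the limiting integrals, and the sums converge in law jointly with the triples. Hence $U$ and $U'$ are both solutions driven by $\bar W$. Uniform fourth moment bounds give $\|U(z_0)-U'(z_0)\|_2\ge\epsilon$. \qed

\section{Conclusion}

Condition \eqref{osgood} is the exact requirement on a modulus of continuity for the noise to determine the motion of the membrane, in both dimensions and for every viscosity. The threshold differs from that of the heat equation because $\|K_t\|_{L^2}$ does not decay in time. Successive pulses therefore accumulate instead of being forgotten.

Like Osgood's criterion for ordinary differential equations, Theorem~\ref{main} concerns the whole class of coefficients with a given modulus. It does not decide pathwise uniqueness for a particular coefficient such as $|u|^\gamma$, and it does not address uniqueness in law.

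\section{Appendix}

\begin{proof}[Proof of Lemma \ref{average}]
{\bf Step 1: correlations of $\psi_k$.} We drop the index $k$ from $\psi,\chi,q,a$. For $\varepsilon=\pm1$ put
\[
\Psi_\varepsilon(\zeta)=\fint_0^q\big(\psi(r+\zeta)-\varepsilon\psi(r)\big)^2dr.
\]
We claim that
\begin{equation}\label{Psi}
\Psi_{1}(\zeta)\ge\tfrac12\ \text{ for }1\le|\zeta|\le q-1,\qquad \Psi_{-1}(\zeta)\ge\tfrac12\ \text{ for all }\zeta.
\end{equation}
The classical sum $\gamma(d)=\sum_{l\bmod q}\chi(l)\chi(l+d)$ equals $q-1$ if $q$ divides $d$, and equals $-1$ otherwise. Let $\varphi$ be the autocorrelation of $1_{[0,1]}(r)\sin\pi r$. Then $0\le\varphi\le1/2$, $\varphi$ vanishes outside $(-1,1)$, and
\[
\int_0^q\psi(r)\psi(r+\zeta)\,dr=\sum_{d\in\Z}\gamma(d)\varphi(\zeta-d).
\]
This is at least $-1$ for every $\zeta$, and at most $0$ when $1\le|\zeta|\le q-1$. Since $\int_0^q\psi^2=(q-1)/2$ and $q\ge7$, \eqref{Psi} follows.

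{\bf Step 2: the truncation error.} For large $k$, $t$ in layer $k$, and $x$ in a block of that layer, we claim that
\begin{equation}\label{trunc}
\|w(t,x)-\tilde w(t,x)\|_8\le Ck^{-3/8}a_k.
\end{equation}
Apply \eqref{BDG} to $\sigma-\tilde\sigma$, and split the domain of integration into three parts.

In layers $l>2k$, Lemma~\ref{apriori} gives $\|\sigma\|_8\le Cb_{2k}\le Ck^22^{-k}a_k$.

In a layer $l\ge k$, at points with $|y|\le l^{1/4}\tau_l$, H\"older's and Markov's inequalities with sixteenth moments give $\|\sigma-\tilde\sigma\|_8\le Cb_l^22^{l/2}\le Ck^42^{-k/2}a_k$.

There remain the points with $|y|>l^{1/4}\tau_l$ in the layers $l=k+d\le2k$. Here $\tau_l\ge\tau_k/4$, so $|x-y|\ge k^{1/4}\tau_k/8$, and the time lag is at most $(d+1)\tau_k$. By \eqref{Kbound}, $\int_{|y|>\varrho}K_r^2\le Cr^4\varrho^{-n-2}$. The contribution of layer $l$ to the squared norm is therefore at most
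\[
Cb_l^2\tau_l\,(d+1)^4\tau_k^{2-n}k^{-(n+2)/4}\le C4^{-d}(d+1)^4k^{-3/4}a_k^2.
\]
Summing over $d$ proves \eqref{trunc}.

{\bf Step 3: averaging along the clock.} Fix $k$ large, $i\le m$, and an $(i+1)$-cube $Q$. Write $I=I_{k,i}$ and $b=b_{k,i}$, and let $I'$ be the concentric interval of length $0.98|I|$. The sign $\varepsilon$ is constant on $I$. For $(s,y)\in I'\times Q$ and $0\le r\le qa$, define $s_r$ by
\[
u_0(s_r,y)=u_0(s,y)+r.
\]
By \eqref{clock}, $0\le s_r-s\le2qa\le2^{2-k/2}$ and $\partial s_r/\partial s\in[1/4,4]$. In particular $s_r\in I$ stays at distance at least $|I|/200$ from the endpoints of $I$.

When \eqref{accurate} holds at $(s_r,y)$, estimate \eqref{offset} places $u(s_r,y)$ and $u'(s_r,y)$ in $\theta(I)$, at distance more than $a$ from its endpoints. In that case
\[
b^{-1}\tilde\sigma(s_r,y)=\psi\Big(\frac{u_0(s,y)+r+v(s_r,y)}a\Big)-\varepsilon\psi\Big(\frac{u_0(s,y)+r+v'(s_r,y)}a\Big).
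\]
Let $V(s,r,y)$ be the right side with $v,v'$ evaluated at $(s,y)$ instead of $(s_r,y)$. The function $\psi$ is bounded by $1$ and is $\pi$-Lipschitz. Lemma~\ref{apriori} therefore gives
\[
\E\big|b^{-2}\tilde\sigma(s_r,y)^2-V^2\big|\le Cb_k^22^k+Ca^{-1}b_k(qa)^{1/2}\le Ck^22^{-k/4}.
\]
By periodicity, $\fint_0^{qa}V^2dr=\Psi_\varepsilon(w(s,y)/a)$. Also $\int_I\tilde\sigma(s,y)^2ds\ge\frac14\int_{I'}\tilde\sigma(s_r,y)^2ds$ for each $r$. Averaging in $r$ and $y$, we obtain
\[
\mathcal A_{k,i}(Q)\ge\frac1{4|I||Q|}\int_{I'\times Q}\Psi_\varepsilon(w/a)-\mathcal E_1,\qquad \mathcal E_1\ge0,\quad \E\,\mathcal E_1\le Ck^22^{-k/4}.
\]
If $k\ge M$, then $\varepsilon=-1$ and the integrand is at least $1/2$. If $k<M$, then \eqref{Psi} gives
\[
2\Psi_1(w/a)\ge1_{\{|\tilde w|>2a\}}-1_{\{|w-\tilde w|>a\}}-1_{\{|w|>(q-1)a\}}.
\]
The last two indicators have expectation $O(k^{-3})$, by \eqref{trunc} and Lemma~\ref{apriori}.

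Thus there is a random variable $\mathcal E\ge0$ with $\E\,\mathcal E\le Ck^{-3}$ such that, under either hypothesis of the lemma, $\mathcal A_{k,i}(Q)\ge\frac18(\frac14-\frac1{50})-\mathcal E$. This exceeds $1/50$ when $\mathcal E\le1/200$. There are $O(\log k)$ pairs $(i,Q)$ in layer $k$, and $\sum k^{-3}\log k<\infty$. Markov's inequality and a union bound complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{closed}]
In this proof $c$ and $C$ depend only on $n$ and $\mu$. The only property of $\tilde\sigma$ used is that it is predictable and satisfies \eqref{envelope}.

{\bf Step 1: a covariance bound.} Fix a layer $k$ and put $T_0=t_{k+1}$. We consider two cases:
\[
\text{(A)}\quad \ell=\ell_{k,i}\text{ for some }i\le m,\ \ T_1=T_0+3\ell;\qquad
\text{(B)}\quad \ell=\tau_k,\ \ T_1=t_k,\ \ i=m.
\]
In both cases $[T_0,T_1]$ meets only the enlarged pulses $I^*_{k,i'}$ with $i'\le i$. Put $\Sigma^2=S_k^2(\ell/\tau_k)^{2-n}$. By \eqref{amp},
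\begin{equation}\label{Sigma}
\ell^{2-n}b_{k,i'}^2\ell_{k,i'}=\Sigma^2\quad\text{for every }i',\qquad 2a_k\le\Sigma\le S_k.
\end{equation}

Take points $z_\nu=(s_\nu,x_\nu)$, $1\le\nu\le N$, with $s_\nu\in[T_0,T_1]$ and with at most two of the $x_\nu$ in each cube of the grid $\ell\Z^n$. The martingale $X^\nu_s=\E[\tilde w(z_\nu)\mid\F_s]$ runs from $\bar w_k(z_\nu)$ at time $T_0$ to $\tilde w(z_\nu)$ at time $T_1$. With the convention $K_r=0$ for $r\le0$, its covariance density is
\[
\Gamma_s^{\nu\nu'}=\int K_{s_\nu-s}(x_\nu-y)K_{s_{\nu'}-s}(x_{\nu'}-y)\,\tilde\sigma(s,y)^2\,dy.
\]
For $0<r,r'\le3\ell$ we have
\[
K_r*K_{r'}(x)\le Crr'P_{r+r'}(x)\le C\ell^3(\ell+|x|)^{-n-1},
\]
where the last inequality uses $n\le2$. Bounding the row sums gives $\Gamma_s\le\Lambda(s)\,\mathrm{Id}$ with $\Lambda=C\ell^{2-n}\beta^2$. By \eqref{Sigma}, the function $\rho$ of Lemma~\ref{small} then satisfies
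\begin{equation}\label{rho}
\rho(T_0)\le\rho_1+Ci\Sigma^2,\qquad \rho(s)\le\rho_1+C(i-i'+1)\Sigma^2\quad\text{for }s\in I_{k,i'}.
\end{equation}

{\bf Step 2: faulty cubes and the choice of $R$.} Use case (A) with $\rho_1=\Sigma^2$. Let $Q_1,\dots,Q_N$ be distinct $i$-cubes, and let $z_\nu\in I_{k,i}\times Q_\nu$. For $i'<i$ and $(s,y)\in I_{k,i'}\times Q_\nu$ we have $s_\nu-s\in[\ell,3\ell]$, so $K_{s_\nu-s}(x_\nu-y)\ge c\ell^{1-n}$. Hence, if $Q_\nu$ is $i'$-active, \eqref{Sigma} gives $\int_{I_{k,i'}}\Gamma_s^{\nu\nu}ds\ge c\Sigma^2$.

If every $Q_\nu$ satisfies (i) and (ii), it follows from \eqref{rho} that
\[
\frac{|X_{T_0}|^2}{\rho(T_0)}+\int_{T_0}^{T_1}\frac{\operatorname{tr}\Gamma_s}{\rho(s)}\,ds\ \ge\ cN\Big(\frac{R^2}i+\sum_{d=2}^i\frac1d\Big)\ \ge\ 2cN\log R.
\]
The last step uses $R^2/i\ge1+\log(R^2/i)$ and $\sum_{d=2}^i1/d\ge\log i-1$. Choose $R$ so that $e^{1-2c\log R}\le2^{-7}$. This choice does not depend on $m$ or $D$.

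By Lemma~\ref{small}, the event that (i) and (ii) hold for all $Q_\nu$, and that $|\tilde w(z_\nu)|\le2a_k$ for all $\nu$, has conditional probability at most $2^{-7N}$. If all the $Q_\nu$ are faulty, this event occurs for a proportion at least $2^{-N}$ of the tuples $(z_\nu)\in\prod_\nu(I_{k,i}\times Q_\nu)$. Fubini's theorem gives
\begin{equation}\label{faulty}
\P(Q_1,\dots,Q_N\text{ are faulty}\mid\F_{t_{k+1}})\le2^{-6N}.
\end{equation}

Defect (D3$_i$) at a site is witnessed by an $(i+1)$-cube, chosen in at most $D^{nm}$ ways, and a set of at least $D^n/2$ of its $i$-cubes, chosen in at most $2^{D^n}$ ways. So the conditional probability that $r$ given sites of layer $k$ all have this defect is at most $\eta_3^r$, where
\[
\eta_3=D^{nm}4^{-D^n}.
\]
These events belong to $\F_{t_k}$. Conditioning successively on the layers gives the bound $\eta_3^{|A|}$ for an arbitrary finite set $A$ of sites.

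{\bf Step 3: defect (D1).} Consider $N$ distinct sites $(k-1,j_\nu)$. Use case (B) in layer $k$, with $z_\nu=(t_k,x_\nu)$, $x_\nu\in B_{k-1,j_\nu}$, and
\[
\rho_1=(2RS_{k-1})^2=16R^2\Sigma^2.
\]
The spacing condition of Step 1 holds because $\tau_{k-1}\ge\tau_k$. By \eqref{tau}, $j_\nu(\tau_{k-1}-\tau_k)\le C\tau_k$. So every point of a block $B_{k,j'}$ with $|j'-j_\nu|\le1$ is within $C\tau_k$ of $x_\nu$. All pulses of layer $k$ end at least $\tau_k/2$ before $t_k$. Hence, if one of these blocks is active, then $\int_{I_{k,i'}}\Gamma^{\nu\nu}_s\,ds\ge c\Sigma^2$ for every $i'\le m$.

By \eqref{rho}, Lemma~\ref{small} applies with $\lambda_m=c\sum_{d=1}^m(R^2+d)^{-1}$. Average over the $x_\nu$ and condition successively on the layers, as in Step 2. The probability that all sites of $A$ have defect (D1) is then at most $\eta_1^{|A|}$, where
\[
\eta_1=2e^{1-\lambda_m}.
\]
This does not depend on $D$, and it tends to zero as $m\to\infty$.

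{\bf Step 4: defect (D2).} For each site $\nu=(k,j)\in A$, choose a point $z_\nu=(s_\nu,x_\nu)\in[t_{k+1},t_k]\times B_{k,j}$ and a multi-index $\kappa_\nu$ with $|\kappa_\nu|\le n+2$. Put
\[
Y_\nu=S_k^{-1}\tau_k^{|\kappa_\nu|}\,\partial^{\kappa_\nu}\bar w_k(z_\nu).
\]
Consider the part of this stochastic integral that comes from layer $k+d$, $d\ge1$. Its time lags lie between $\tau_k/(2(d+1)^2)$ and $(d+1)\tau_k$. By \eqref{Kbound}, its integrand at $(r,y)$ is bounded by
\[
C(d+1)^CS_k^{-1}\beta(r)\,\tau_k^2(\tau_k+|x_\nu-y|)^{-n-1}.
\]
By \eqref{amp} and \eqref{tau}, the integral of $\beta^2$ over layer $k+d$ is at most $Cm4^{-d}(d+1)^2S_k^2\tau_k^{n-2}$. For $N$ sites in the same layer $k$, bounding one factor of the square by its supremum gives
\[
\int\Big(\sum_\nu\tau_k^2(\tau_k+|x_\nu-y|)^{-n-1}\Big)^2dy\le CN\tau_k^{2-n}.
\]
For fixed $d$, different values of $k$ use disjoint time intervals. So, for any choice of signs, the $d$-th part of $\sum_\nu\pm Y_\nu$ has quadratic variation at most $Cm(d+1)^C4^{-d}|A|$. By Minkowski's inequality in $d$, the whole sum has quadratic variation at most $Cm|A|$. The exponential martingale bound, summed over the signs, yields
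\[
\E\prod_\nu|Y_\nu|\le\E\exp\sum_\nu|Y_\nu|\le(2e^{Cm})^{|A|}.
\]

On the unit cube of $\R^{n+1}$, smooth functions satisfy $\sup|\nabla\phi|\le C\sum_{|\kappa|\le n+2}\|\partial^\kappa\phi\|_{L^1}$. Rescale this inequality at each site, multiply over $A$, and apply the preceding bound and Markov's inequality. The probability that all sites of $A$ have defect (D2) is at most $\eta_2^{|A|}$, where
\[
\eta_2=Ce^{Cm}/H.
\]
This too does not depend on $D$.

{\bf Step 5: choice of the remaining constants.} If all sites of $A$ are closed, assign to each site one of its defects. For a fixed assignment, apply H\"older's inequality with weight $1/3$ for (D1), weight $1/3$ for (D2), and weight $1/(3m)$ for each (D3$_i$). Summing over assignments gives
\[
\P(\text{all sites of $A$ are closed})\le\big(\eta_1^{1/3}+\eta_2^{1/3}+m\,\eta_3^{1/(3m)}\big)^{|A|}.
\]
With $R$ fixed in Step 2, choose first $m$, then $H$, and then $D\ge\max(8,2H)$, so that each of the three terms is at most $1/300$.
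\end{proof}

\end{document}
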